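\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{longtable}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\overline{\mathbb{F}}_q}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\XX}{\overline{X}}
\newcommand{\CC}{\overline{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title{Del Pezzo surfaces over finite fields via singular cubic curves}
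\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The action of Frobenius on the geometric Picard group of a del Pezzo surface over $\F_q$ defines a conjugacy class in a Weyl group, called the type of the surface. The types that occur over each $\F_q$ in degrees $2$, $3$ and $4$ were determined by Trepalin, with the last cases settled by Loughran and Trepalin. We give a short proof of the whole classification. It works in all characteristics, needs no computer, and assumes none of the previously known cases. Most types are obtained by writing down eight or nine elements of the group of a nodal or cuspidal cubic curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \textit{del Pezzo surface} over $\F_q$, that is, a smooth projective geometrically integral surface with $-K_X$ ample. Assume that its \textit{degree} $d=K_X^2$ is $4$, $3$ or $2$. Frobenius acts on $\Pic(\XX)$ as an element $w$ of the Weyl group $W(\rD_5)$, $W(\rE_6)$ or $W(\rE_7)$ respectively. The conjugacy class of $w$ is the \textit{type} of $X$. It carries the same information as the conjugacy class of the Galois image $\langle w\rangle$, because in a Weyl group all generators of a cyclic subgroup are conjugate. The type determines the zeta function of $X$ through Weil's formula (see \cite[Chapter IV]{Man})
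\begin{equation}
\label{Weil}
|X(\F_q)| = q^2 + aq + 1, \qquad a=\operatorname{tr}\left(w \mid \Pic(\XX)\right).
\end{equation}

Trepalin \cite[Theorems 1.2--1.4]{Tr20} determined which types occur for a given $q$, leaving some values of $q$ open for five types. Loughran and Trepalin \cite{LT} settled those. Their proof treats the types one or a few at a time, by configurations of points, conic bundles and surfaces with special automorphisms. It takes many cases from \cite{Ry}, \cite{SD10}, \cite{RT}, \cite{Tr17} and \cite{BFL}, and the last of these relies in part on computer verification. A second approach is to count the surfaces of each type by means of the equivariant cohomology of moduli spaces. This was done by Das \cite{Das} for $d=3$, and by Bergvall \cite{Ber} for $d=2$ and odd $q$.

We prove the classification in its complete form without using any of these results. It consists of the following three theorems, in which the types are named as in \cite{Tr20}.

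\begin{theorem}
\label{DP2}
A del Pezzo surface of degree $2$ of a given type (see Table \ref{table1}) exists over $\F_q$ if and only if $q\geqslant q_0$, where
\begin{enumerate}
\item $q_0=9$ for types $1$, $49$;
\item $q_0=7$ for types $5$, $10$;
\item $q_0=5$ for types $2$, $3$, $18$, $31$;
\item $q_0=3$ for types $4$, $6$--$9$, $12$--$14$, $17$, $21$, $22$, $25$, $28$, $32$, $33$, $35$, $38$, $40$, $50$, $53$, $55$, $60$;
\item $q_0=2$ for the remaining $30$ types.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{DP3}
Every type of cubic surface (see Table \ref{table1}) exists over every $\F_q$, with exactly the following exceptions:
\begin{enumerate}
\item $c_1$ for $q=2,3,5$;
\item $c_2$, $c_3$ for $q=2,3$;
\item $c_4$, $c_5$, $c_9$, $c_{10}$ for $q=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{DP4}
Every type of del Pezzo surface of degree $4$ (see Section~\ref{Weyl}) exists over every $\F_q$, with exactly the following exceptions:
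\begin{enumerate}
\item $\mathrm{id}$, $\iota_{ab}$, $\iota_{abcd}$ for $q=2,3$;
\item $(ab)(cd)$, $(ab)(cd)\iota_{ac}$, $(ab)(cd)\iota_{ae}$ for $q=2$.
\end{enumerate}
\end{theorem}

The proof rests on restricting line bundles to an irreducible anticanonical curve $C$. This gives a Frobenius-equivariant homomorphism from the root lattice to $\Pic^0(\CC)$ that vanishes on no root, and every such homomorphism comes from a surface. Minimal and nonminimal surfaces are thus treated alike. In coordinates adapted to the subsystems $\rA_2^3\subset\rE_6$ and $\rA_7\subset\rE_7$, the homomorphisms can be written down uniformly in $q$ and checked by inspection. For instance, Lemma \ref{Nine} obtains eighteen types of degree $2$ from five triples of group elements.

The description of surfaces by such homomorphisms is not new. Over $\mathbb{C}$ it is in Looijenga's paper \cite{Loo}; see also Thorne \cite{Th}, and Shioda \cite{Sh} for cuspidal curves. Over finite fields, Karras \cite[Theorem A]{Kar2} proved the analogue of Proposition \ref{Period}(1) for degree $1$ and cuspidal $C$. What we add is the explicit solutions in Section \ref{deg2}, which use nodal curves as well, and the application of the converse to nonexistence. Our auxiliary tools are also known. Geiser twists, base change, conic bundles and counting points off the lines are used in \cite{Ry}, \cite{BFL}, \cite{Tr17} and \cite{Tr20}. For twists in degree $4$ see \cite{Sk}.

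The paper is arranged as follows. Section \ref{Weyl} recalls the standard facts that we need. Section \ref{cubic} reduces the construction of surfaces to arithmetic in $\Pic^0(\CC)$. Sections \ref{deg2}, \ref{deg3} and \ref{deg4} prove the three theorems in turn, and Section \ref{open} comments on degree $1$.

\begin{notation}
A bar denotes base change to $\FF$, and $\Fr$ is Frobenius. A \textit{line} is a $(-1)$-curve on $\XX$. The $k$-th cyclotomic polynomial is $\Phi_k$.
\end{notation}

\section{Del Pezzo surfaces and Weyl groups}
\label{Weyl}

In this section we recall some classical material; see \cite[Chapter IV]{Man}.

Let $n=9-d\in\{5,6,7\}$. Over $\FF$, the del Pezzo surfaces of degree $d$ are the blowups of $\Pro^2$ at $n$ distinct points \textit{in general position}: no three on a line and no six on a conic. The Picard lattice $\Lambda_n$ has the usual basis $H,E_1,\dots,E_n$, and $K=-3H+\sum E_i$. The lines correspond to the classes $E$ with $E^2=K\cdot E=-1$. The \textit{roots} are the vectors of square $-2$ in $L_n=K^\perp$. They form a system $\rD_5$, $\rE_6$ or $\rE_7$, whose Weyl group $W_n$ is the group of isometries of $\Lambda_n$ fixing $K$. It is transitive on roots and on lines. For $n=6,7$ the stabilizer of $E_n$ is $W_{n-1}$. The roots are exactly the differences of two disjoint lines.

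The conditions of general position give the following criterion.

\begin{lemma}
\label{Blowup}
Let $n=6$ or $7$, and $w\in W_{n-1}$. The del Pezzo surfaces of degree $9-n$ and type $w$ are exactly the blowups of del Pezzo surfaces of degree $10-n$ and type $w$ at an $\F_q$-point lying on no line.
\end{lemma}

\begin{lemma}
\label{Descent}
Let $V$ be a del Pezzo surface of degree $2$, $3$ or $4$ over $\FF$, and let $\sigma$ be a Frobenius-semilinear automorphism of $V$. Then $V$ has a model over $\F_q$ with Frobenius $\sigma$. In particular, if $X$ has type $w$ and $\gamma\in W_n$ is induced by an automorphism of $\XX$, then there is a surface of type $\gamma w$ over the same field.
\end{lemma}

\begin{proof}
Choose a field $\F_{q^m}$ over which $V$ and $\sigma$ are defined, and let $\tau$ be the Frobenius of this model. Then $\sigma$ commutes with $\tau$, and $\sigma^m\tau^{-1}$ lies in the finite group $\Aut(V)$. So $\sigma^{mr}=\tau^r$ for some $r\geqslant 1$, and Galois descent from $\F_{q^{mr}}$ to $\F_q$ applies. For the last assertion compose the Frobenius of $\XX$ with the automorphism.
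\end{proof}

In degree $2$ the Geiser involution acts on $L_7$ as $-1$. Hence \textit{the types $w$ and $-w$ exist over the same fields}.

In degree $4$ the group $W_5=(\Z/2\Z)^4\rtimes S_5$ acts on $L_5\otimes\Q=\Q^5$ by permutations and even sign changes of the coordinates $a,b,c,d,e$. We write $\iota_{ab}$ for the change of sign of $a$ and $b$, and so on. The subgroup $S_5$ permutes the $E_i$, and the image $\overline{w}\in S_5$ of $w\in W_5$ is its action on the five pairs $\{H-E_i,\,-K-H+E_i\}$. The lines project to the $16$ vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. Two lines meet exactly when they differ in four coordinates, so no three lines have a common point. In every characteristic the subgroup $(\Z/2\Z)^4$ is induced by automorphisms of $\XX$ (see \cite[Section 3]{DD}). It is generated by the involutions of the five double covers $\XX\to\Pro^1\times\Pro^1$ given by the above pairs.

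\begin{proposition}
\label{FivePoints}
A del Pezzo surface of degree $4$ and type $w$ exists over $\F_q$ if and only if $\Pro^1(\FF)$ contains five distinct points that $\Fr$ permutes as $\overline{w}$.
\end{proposition}

\begin{proof}
By Lemma \ref{Descent} we may assume that $w=\overline{w}\in S_5$. Over a finite field $\Pro^1$ and $\Pro^2$ have no nontrivial forms. So a surface of type $w$ is the blowup of $\Pro^2_{\F_q}$ at five geometric points in general position, permuted as $w$. Five points are in general position exactly when they lie on a smooth conic. This conic is unique, hence defined over $\F_q$ and isomorphic to $\Pro^1_{\F_q}$.
\end{proof}

The line $\Pro^1_{\F_q}$ has $q+1$ points of degree $1$, $(q^2-q)/2$ points of degree $2$, and points of every higher degree. This gives the following.

\begin{corollary}
\label{Quartic}
A type $w\in W_5$ fails to exist over $\F_q$ exactly when $\overline{w}=\mathrm{id}$ and $q\leqslant3$, or $\overline{w}$ is a product of two disjoint transpositions and $q=2$.
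\end{corollary}

\section{Del Pezzo surfaces and cubic curves}
\label{cubic}

In this section we translate the existence of a surface into a problem about an abelian group.

Let $C$ be a Weierstrass cubic over $\F_q$, possibly singular, with origin $o$. Put $G=\Pic^0(\CC)$. Every class of degree $1$ on $\CC$ is the class of a unique smooth point, and every class of degree $3$ embeds $\CC$ as a plane cubic. The map $\Fr-1$ is surjective on $G$ by Lang's theorem. A cusp, a split node and a nonsplit node all occur over every $\F_q$, and give respectively the groups
$$
G_a=\left(\FF,\ \Fr x=x^q\right),\qquad G_+=\left(\FF^{\,*},\ \Fr x=x^q\right),\qquad G_-=\left(\FF^{\,*},\ \Fr x=x^{-q}\right).
$$
We call these the three \textit{singular groups}. Replacing $\Fr$ by $-\Fr$ interchanges $G_+$ and $G_-$. It preserves $G_a$ up to the isomorphism $x\mapsto cx$, where $c^{q-1}=-1$.

\textit{We always write $G$ additively.} Put $G(k)=\ker(\Fr^k-1)$, so that $G(k)\cap G(l)=G(\gcd(k,l))$. On $G_\pm$ Frobenius is multiplication by $Q=\pm q$, the group $G(k)$ is cyclic of order $|Q^k-1|$, and there are elements of every order prime to $q$.

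\begin{definition}
A \textit{period} of an isometry $g$ of $L_n$ is a homomorphism $\varphi\colon L_n\to G$ such that $\varphi\circ g=\Fr\circ\varphi$ and $\varphi(\alpha)\ne0$ for every root $\alpha$.
\end{definition}

By the above, $g$ has a period in a singular group if and only if $-g$ does.

\begin{proposition}
\label{Period}
Let $n=6$ or $7$, and $w\in W_n$.
\begin{enumerate}
\item If $w$ has a period, then a del Pezzo surface of degree $9-n$ and type $w$ exists over $\F_q$.
\item For $n=6$, a del Pezzo surface of degree $2$ and type $w$ exists over $\F_q$ if and only if $w$ has a period $L_6\to G$ with $G$ a singular group.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\varphi$ be a period, and choose $b\in G$ with $(\Fr-1)b=\varphi(wE_1-E_1)$. Extend $\varphi$ to $\psi\colon\Lambda_n=L_n\oplus\Z E_1\to\Pic(\CC)$ by $\psi(E_1)=o+b$. Then $\psi\circ w=\Fr\circ\psi$ and $\deg\psi(D)=-K\cdot D$.

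Embed $\CC$ in a plane by $|\psi(H)|$, and let $p_i$ be the smooth point of class $\psi(E_i)$. If two of these points coincided, or three were collinear, or six lay on a conic, then $\varphi$ would vanish on a root $E_i-E_j$, $H-E_i-E_j-E_k$ or $2H-E_{i_1}-\dots-E_{i_6}$. So the blowup $V$ of the $p_i$ is a del Pezzo surface. It contains $\CC$ as an anticanonical curve, and $\psi$ is the restriction map.

Contract the disjoint lines $wE_1,\dots,wE_n$ to get a second plane. Since $\CC\cdot wE_i=1$, the curve $\CC$ embeds in this plane, by the system $|\psi(wH)|=|\Fr\psi(H)|$. The line $wE_i$ goes to the point $\psi(wE_i)=\Fr p_i$. Thus the Frobenius of $\CC$ extends to a semilinear isomorphism from the first plane to the second which matches the blown-up points. It lifts to a semilinear automorphism of $V$ that preserves $\CC$ and acts on $\Lambda_n$ as $w$. Apply Lemma \ref{Descent}.

(2) If $C$ is singular, its singular point is an $\F_q$-point of the cubic surface just constructed. It lies on no line $E$, because $\CC\cdot E=1$. Apply Lemma \ref{Blowup}.

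Conversely, take a surface of degree $2$ and type $w$, and contract $E_7$. The line $-K-E_7$ has intersection number $2$ with $E_7$. So its image $C$ is a singular, geometrically integral plane section of the cubic surface, defined over $\F_q$, and $\Pic^0(\CC)$ is a singular group. The restriction map $L_6\to\Pic^0(\CC)$ is equivariant. It vanishes on no root, since disjoint lines meet $\CC$ in distinct smooth points.
\end{proof}

To write down periods we use the standard constructions of $\rE_7$ from $\rA_7$ and of $\rE_6$ from $\rA_2^3$ (see \cite[Chapter 4, \S8]{CS}).

The lattice $L_7$ consists of the vectors of $\bigoplus_{i=1}^8\Z\eps_i\big/\Z\sum\eps_i$ whose coordinate sum is divisible by $4$. The roots are the differences $\eps_i-\eps_j$ and the sums of four distinct $\eps_i$. The lines project to the vectors $\pm(\eps_i+\eps_j)$, $i\ne j$, of $L_7\otimes\Q$. A permutation of the $\eps_i$ of cycle type $(k,l,\dots)$ is an element of $W_7$ with Carter graph $\rA_{k-1}\times\rA_{l-1}\times\cdots$.

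The lattice $L_6$ consists of the matrices in $\bigoplus_{i,j=1}^3\Z\eps_{ij}\big/\Z\sum\eps_{ij}$ whose three row sums are equal. The roots are the differences $\eps_{ij}-\eps_{ik}$ within a row and the vectors $\pm(\eps_{1i}+\eps_{2j}+\eps_{3k})$. Put $\chi_1=\Phi_1^2$, $\chi_2=\Phi_1\Phi_2$ and $\chi_3=\Phi_3$. We use two kinds of permutations $g$ of the $\eps_{ij}$.
\begin{itemize}
\item \textit{Shape $(k,l,m)$}: $g$ preserves each row and acts on the rows with orders $k$, $l$, $m$. Then $w=g$ lies in $W_6$ and has characteristic polynomial $\chi_k\chi_l\chi_m$.
\item \textit{Shape $(k;l)$}: $g$ acts on the first row with order $k$ and swaps the other two, on each of which $g^2$ has order $l$. Then $g$ acts as $-1$ on the group $L_6^*/L_6\cong\Z/3\Z$, which is generated by $\eps_{21}-\eps_{31}$. Since $W_6$ acts trivially on this group and $\Aut(L_6)=W_6\times\{\pm1\}$, the element $w=-g$ lies in $W_6$. Its characteristic polynomial is $\chi_k(-t)\chi_l(t^2)$.
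\end{itemize}

\begin{definition}
An \textit{admissible octuple} is an $\Fr$-stable set of eight distinct elements of $G$ with sum zero, no four of which have sum zero.

An \textit{admissible array} of a given shape is a $3\times3$ array of elements of $G$, on which $\Fr$ acts as a permutation of the positions of that shape, such that the sum of all entries is zero, each row has distinct entries, and every \textit{transversal sum} (a sum of one entry from each row) is nonzero.
\end{definition}

Entries in different rows may coincide. Sending the $\eps_i$ or the $\eps_{ij}$ to the given elements defines a period of the permutation. So Proposition \ref{Period} gives our main tool.

\begin{corollary}
\label{Tool}
An admissible octuple or array in a singular group gives a del Pezzo surface of degree $2$ over $\F_q$ of the corresponding type $w$.
\end{corollary}

\section{Del Pezzo surfaces of degree $2$}
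\label{deg2}

In this section we prove Theorem \ref{DP2}.

The $60$ conjugacy classes of $W_7$ (see \cite{Car}) form $30$ pairs $\{w,-w\}$. Table \ref{table1} lists one class from each pair, numbered in Carter's order as in \cite{Tr20}. The first $25$ rows are the classes of $W_6$. They are distinguished by their characteristic polynomials on $L_6$, and their names $c_i$ come from \cite{SD67}. For the last five rows we give the cycle type in $S_8$ instead. The last column repeats the value of $q_0$ claimed in Theorem \ref{DP2}.

\begin{longtable}{|c|c|c|c|c|c|}
\hline
$w$ & Graph & Polynomial or cycle type & Cubic & $-w$ & $q_0$\\
\hline\hline
\endhead
1 & $\varnothing$ & $\Phi_1^6$ & $c_1$ & 49 & 9\\
2 & $\rA_1$ & $\Phi_1^5\Phi_2$ & $c_{16}$ & 31 & 5\\
3 & $\rA_1^2$ & $\Phi_1^4\Phi_2^2$ & $c_2$ & 18 & 5\\
4 & $\rA_2$ & $\Phi_1^4\Phi_3$ & $c_6$ & 53 & 3\\
6 & $\rA_1^3$ & $\Phi_1^3\Phi_2^3$ & $c_{17}$ & 9 & 3\\
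7 & $\rA_2\times\rA_1$ & $\Phi_1^3\Phi_2\Phi_3$ & $c_{21}$ & 40 & 3\\
8 & $\rA_3$ & $\Phi_1^3\Phi_2\Phi_4$ & $c_{18}$ & 33 & 3\\
10 & $\rA_1^4$ & $\Phi_1^2\Phi_2^4$ & $c_3$ & 5 & 7\\
11 & $\rA_2\times\rA_1^2$ & $\Phi_1^2\Phi_2^2\Phi_3$ & $c_8$ & 27 & 2\\
12 & $\rA_2^2$ & $\Phi_1^2\Phi_3^2$ & $c_9$ & 55 & 3\\
14 & $\rA_3\times\rA_1$ & $\Phi_1^2\Phi_2^2\Phi_4$ & $c_5$ & 21 & 3\\
15 & $\rA_4$ & $\Phi_1^2\Phi_5$ & $c_{15}$ & 54 & 2\\
16 & $\rD_4$ & $\Phi_1^2\Phi_2^2\Phi_6$ & $c_7$ & 19 & 2\\
17 & $\rD_4(a_1)$ & $\Phi_1^2\Phi_4^2$ & $c_4$ & 50 & 3\\
20 & $\rA_2^2\times\rA_1$ & $\Phi_1\Phi_2\Phi_3^2$ & $c_{22}$ & 45 & 2\\
22 & $\rA_3\times\rA_1^2$ & $\Phi_1\Phi_2^3\Phi_4$ & $c_{19}$ & 13 & 3\\
24 & $\rA_4\times\rA_1$ & $\Phi_1\Phi_2\Phi_5$ & $c_{25}$ & 43 & 2\\
26 & $\rA_5$ & $\Phi_1\Phi_2\Phi_3\Phi_6$ & $c_{23}$ & 37 & 2\\
29 & $\rD_5$ & $\Phi_1\Phi_2\Phi_8$ & $c_{20}$ & 41 & 2\\
30 & $\rD_5(a_1)$ & $\Phi_1\Phi_2\Phi_4\Phi_6$ & $c_{24}$ & 34 & 2\\
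32 & $\rA_2^3$ & $\Phi_3^3$ & $c_{11}$ & 60 & 3\\
38 & $\rA_5\times\rA_1$ & $\Phi_2^2\Phi_3\Phi_6$ & $c_{10}$ & 25 & 3\\
46 & $\rE_6$ & $\Phi_3\Phi_{12}$ & $c_{13}$ & 58 & 2\\
47 & $\rE_6(a_1)$ & $\Phi_9$ & $c_{14}$ & 56 & 2\\
48 & $\rE_6(a_2)$ & $\Phi_3\Phi_6^2$ & $c_{12}$ & 51 & 2\\
\hline
23 & $\rA_3\times\rA_2$ & $(4,3,1)$ & & 42 & 2\\
35 & $\rA_3^2$ & $(4,4)$ & & 28 & 3\\
36 & $\rA_4\times\rA_2$ & $(5,3)$ & & 59 & 2\\
39 & $\rA_6$ & $(7,1)$ & & 57 & 2\\
52 & $\rA_7$ & $(8)$ & & 44 & 2\\
\hline
\caption{The conjugacy classes of $W(\rE_7)$ up to sign}\label{table1}
\end{longtable}

We begin with existence, using Corollary \ref{Tool} without further mention. Most of our arrays are built from the rows
$$
R_1(e)=(0,e,-e),\qquad R_2(x)=(x,\Fr x,-x-\Fr x),\qquad R_3(u)=(u,\Fr u,\Fr^2u).
$$
Here $e\in G(1)$ has order at least $3$, $x\in G(2)\setminus G(1)$, and $u\notin G(1)$ satisfies $u+\Fr u+\Fr^2u=0$. The row $R_k$ has distinct entries and sum zero, and $\Fr$ permutes it with order $k$.

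\begin{lemma}
\label{Nine}
Types $11$, $16$, $20$, $26$, $30$ exist for all $q$. Types $4$, $7$, $12$, $38$ exist for $q\geqslant3$.
\end{lemma}

\begin{proof}
Take $G=G_-$ if $q\geqslant3$, and $G=G_+$ if $q=2$. Let $e$, $x$, $y$ generate $G(1)$, $G(2)$, $G(4)$. Let $u$ have order $Q^2+Q+1$, which is odd and at least $7$. Then $u\notin G(1)$, since otherwise $3u=0$. As $u\in G(3)$, neither $u$ nor $2u$ lies in $G(4)$.

The rows $R_2=R_2(x)$ and $R_3=R_3(u)$ are defined for all $q$, and $R_1=R_1(e)$ is defined for $q\geqslant3$. Put
$$
T_1=(0,x,-x),\qquad T_2=(y,\Fr^2y,-y-\Fr^2y),\qquad T_3=R_3.
$$
The row $T_l$ has distinct entries and sum zero, and $\Fr^2$ permutes it with order $l$. For each shape below take the rows $R_k,R_l,R_m$ if it is $(k,l,m)$, and the rows $R_k,T_l,\Fr T_l$ if it is $(k;l)$.
\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|ccccc|cccc|}
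\hline
Type & 11 & 16 & 20 & 26 & 30 & 4 & 7 & 12 & 38\\
\hline
Shape & $(3,2,2)$ & $(3;1)$ & $(3,3,2)$ & $(2;3)$ & $(3;2)$ & $(3,1,1)$ & $(3,2,1)$ & $(3,3,1)$ & $(1;3)$\\
\hline
\end{tabular}
\end{center}
Only the last four use $R_1$. In every case one or two rows consist of conjugates of $u$, and the other rows lie in $G(4)$. So modulo $G(4)$ each transversal sum is $\pm\Fr^iu$ or $2\Fr^iu$, and it is not zero.
\end{proof}

\begin{lemma}
\label{Type32}
Type $48$ exists for all $q$, and type $32$ exists for $q\geqslant3$.
\end{lemma}

\begin{proof}
Let $u\in G_+$ have order $N=q^2+q+1$.

For type $48$, of shape $(3;3)$, let $y$ have order $q^3+1$, so that $\Fr^3y=-y$. Take the rows $R_3(u)$, $T$, $\Fr T$, where $T=(y,\Fr^2y,\Fr^4y)$. The total sum is zero, and $T$ has distinct entries because $y\notin G(2)$. No transversal sum vanishes, because $N$ is prime to $q^3+1$.

For type $32$, of shape $(3,3,3)$, take the rows $R_3(u)$, $R_3(u)$, $R_3(-u)$. Let a primitive cube root of unity $\omega$ act on $u$ as $\Fr$. A transversal sum is $\beta u$ with $\beta=\omega^i+\omega^j-\omega^k\in\Z[\omega]$. The norm of $\beta$ is $1$, $4$ or $7$, so $\beta u\ne0$ whenever the order of $u$ exceeds $7$.
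\end{proof}

\begin{lemma}
\label{Type123}
Types $2$ and $3$ exist for $q\geqslant5$, and type $1$ exists for $q\geqslant9$.
\end{lemma}

\begin{proof}
Let $q\geqslant5$ and $G=G_-$, and let $x$ generate $G(2)$. Then $e=x+\Fr x$ generates $G(1)$ and has order $q+1\geqslant6$. Modulo $G(1)$ the element $x$ has order $q-1\geqslant4$, and $\Fr x\equiv-x$.

For type $2$ take the rows $R_2(3x)$, $R_1(e)$, $R_1(e)$. For type $3$ take $R_2(x)$, $R_2(2x)$, $R_1(e)$. Each transversal sum is either congruent to $kx$ with $1\leqslant|k|\leqslant3$, or equal to $-ke$ with $1\leqslant k\leqslant5$. So it is not zero.

For type $1$ and $q\geqslant11$ take $R_1(e)$, $R_1(e)$, $(3e,4e,-7e)$. The transversal sums and the differences within rows are $ke$ with $1\leqslant|k|\leqslant11$. For $q=9$ take the rows $(0,1,-1)$, $(0,1,-1)$, $(c,c+1,c-1)$ in $G_a$, where $c\in\F_9\setminus\F_3$.
\end{proof}

\begin{lemma}
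\label{Type6}
Types $6$ and $35$ exist for $q\geqslant3$, and type $10$ exists for $q\geqslant7$.
\end{lemma}

\begin{proof}
Let $q\geqslant3$. Take $G=G_a$ for odd $q$, and $G=G_+$ for even $q$. Then $G(4)$ has odd order, so it is the direct sum of the kernels $A$, $B$, $D$ of $\Fr-1$, $\Fr+1$, $\Fr^2+1$. Their orders are $q$, $q$, $q^2$ or $q-1$, $q+1$, $q^2+1$. Choose nonzero elements $e\in A$, $z\in B$, $y\in D$.

For types $6$ and $10$, of shapes $(2;1)$ and $(1;1)$, let the last two rows be $(0,z,-z)$ and $(0,-z,z)$. For type $6$ let the first row be $(e+z,e-z,-2e)$. For type $10$ let it be $(e,e',-e-e')$ with $e'\in A\setminus\{0,\pm e,-2e,-e/2\}$, which is possible for $q\geqslant7$. Every transversal sum has nonzero $A$-component.

For type $35$ choose $y'\in D\setminus\{0,\pm y,\pm\Fr y\}$, and take the octuple
$$
s_i=e+(-1)^iz+\Fr^iy,\qquad s_i'=-e+\Fr^iy',\qquad i\in\Z/4\Z.
$$
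Its elements are distinct and have sum zero. Suppose that four of them have sum zero. The $A$-component shows that exactly two are among the $s_i$. The $B$-component shows that these are $s_j$ and $s_{j+1}$ for some $j$. The $D$-component is then $(1+\Fr)\Fr^jy$ or $(1+\Fr)(\Fr^jy+\Fr^ky')$. Neither is zero, since $(1-\Fr)(1+\Fr)=2$ on $D$.
\end{proof}

\begin{lemma}
\label{Octuples}
Types $15$, $23$, $24$, $36$, $39$, $52$ exist for all $q$.
\end{lemma}

\begin{proof}
In $G_\pm$ let $\theta_k$ have order $|1+Q+\dots+Q^{k-1}|$, and let $O_k$ consist of the elements $Q^i\theta_k$ with $0\leqslant i<k$. They have sum zero, and $\Fr$ permutes them cyclically.

For types $52$ and $39$ take $O_8$ and $O_7\cup\{0\}$ in $G_+$. These are admissible, because a nonempty proper subsum of $1+q+\dots+q^{k-1}$ lies strictly between $0$ and the order of $\theta_k$.

For types $15$, $24$, $36$ take $O_5$ together with a row $R_1$ in $G_-$, a row $R_2$ in $G_+$, or a row $R_3$ in $G_+$ respectively. The row lies in $G(6)$. The element $\theta=\theta_5$ has order at least $11$, so $5\theta\neq0$ and $\theta\notin G(1)=G(5)\cap G(6)$. Hence the eight elements are distinct. If four have sum zero, so do the other four. One of these halves contains exactly one or two elements of $O_5$, and their sum lies in $G(5)\cap G(6)=G(1)$. This is impossible for one element. For two, applying $\Fr^{j-i}$ to $\Fr^i\theta+\Fr^j\theta$ gives $\Fr^{2(j-i)}\theta=\theta$, which is also impossible.

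For type $23$ take, in $G_-$, the four conjugates of a generator $y$ of $G(4)$, the three conjugates of a generator $u$ of $G(3)$, and the element $r\in G(1)$ that makes the total zero. Suppose that they split into two halves with sum zero. One half contains at most one conjugate of $u$, and so none, since $u\notin G(4)$. If this half contains $r$, then the omitted conjugate of $y$ lies in $G(1)$, which is false. Otherwise its sum is $(1+Q+Q^2+Q^3)y$, which has order $q+1$ and is not zero.
\end{proof}

For the next two types no coordinates are needed.

\begin{lemma}
\label{Type46}
Types $46$ and $47$ exist for all $q$.
\end{lemma}

\begin{proof}
The characteristic polynomial $\chi$ of $w$ on $L_6$ is $\Phi_3\Phi_{12}$ or $\Phi_9$. The group $M=L_6/(w-q)L_6$ has order $\chi(q)$, which is odd, prime to $q$, and not divisible by $9$. Modulo a prime $\ell\geqslant5$ the polynomial $\chi$ has no multiple root, so $\dim M/\ell M\leqslant1$. Thus $M$ is cyclic and embeds in $G_+$, and the composite $L_6\to M\to G_+$ is equivariant. For nonzero $v\in L_6$ one has $wv\ne v$, and so
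$$
\|(w-q)v\|>(q-1)\|v\|\geqslant\sqrt2, \qquad\text{where } \|v\|^2=-v^2.
$$
Hence the kernel contains no root, and Proposition \ref{Period}(2) applies.
\end{proof}

The five remaining types come from degree $4$.

\begin{lemma}
\label{Conic}
Types $8$, $14$, $17$, $22$ exist for $q\geqslant3$, and type $29$ exists for all $q$. Moreover, cubic surfaces of types $c_{18}$ and $c_{19}$ exist for all $q$.
\end{lemma}

\begin{proof}
Comparing characteristic polynomials shows that the five types are represented, in this order, by the elements
$$
(ab)\iota_{ac},\quad (ab)(cd)\iota_{ae},\quad (ab)(cd)\iota_{ac},\quad (ab)\iota_{acde},\quad (abcd)\iota_{ae}
$$
of $W_5$. By Corollary \ref{Quartic}, a surface $Z$ of degree $4$ of such a type $w$ exists, except for the second and third types over $\F_2$. Some power of $w^2$ changes the sign of the coordinate $a$, so $w^2$ fixes no line of $Z$. At most two lines pass through a point, so no line contains an $\F_q$-point. By \eqref{Weil} there is an $\F_q$-point on $Z$. Blowing it up gives a cubic surface $Y$ of type $w$, which proves the last assertion.

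The lines of $Y$ are $E_6$, the $16$ lines of $Z$, and the components of the five singular fibres of the conic bundle $|-K_Y-E_6|$. Frobenius permutes these fibres as $\overline{w}$. It fixes at most three of them, and only one for type $29$. So for the stated $q$ there is a smooth fibre defined over $\F_q$. It has $q+1\geqslant3$ points over $\F_q$, of which at most two lie on $E_6$. Any other lies on no line, and Lemma \ref{Blowup} applies.
\end{proof}

We turn to nonexistence.

\begin{lemma}
\label{NoSmall}
Types $2$ and $3$ require $q\geqslant5$, type $10$ requires $q\geqslant7$, and type $1$ requires $q\geqslant9$.
\end{lemma}

\begin{proof}
The conic bundle $|H-E_1|$ has six singular fibres $E_i+(H-E_1-E_i)$, $2\leqslant i\leqslant7$. The product of the reflections in $E_i-E_j$ and $H-E_1-E_i-E_j$ swaps the components within the $i$-th and the $j$-th fibres, and fixes the other components. Multiplying such elements, we can swap the components in the first two, four or six fibres. The first two elements so obtained fix $E_7$ and have types $3$ and $10$. The negative of the third is a reflection, of type $2$. A surface with one of these three actions has a conic bundle over $\Pro^1_{\F_q}$ with six singular fibres over $\F_q$-points. Hence $q\geqslant5$.

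Suppose that $X$ has type $10$ over $\F_5$. It has $26$ points by \eqref{Weil}. The four components $E$ of the last two fibres give four anticanonical curves $E+(-K-E)$ without common components, each made of two lines defined over $\F_5$. Each curve has at least $10$ points, and any two share at most $2$. So $X$ has at least $40-12=28$ points, a contradiction.

A surface of type $1$ gives a period $\varphi\colon L_6\to G(1)$ in a singular group. The map $E\mapsto\varphi(E-E_1)$ on the $27$ lines of a cubic surface separates disjoint lines, and among any four lines two are disjoint. So $|G(1)|\geqslant9$, which settles the case $G=G_a$. If $G=G_\pm$, then $G(1)\cong\frac1m\Z/\Z$ with $m\leqslant q+1$. Lift $\varphi$ to a linear form $f\colon L_6\to\frac1m\Z$. It takes no integer value on a root. The affine Weyl group preserves these properties, so we may move $f$ into the fundamental alcove. Then $f\geqslant\frac1m$ on the simple roots and $f<1$ on the highest root, which has height $11$. Thus $m\geqslant12$ and $q\geqslant11$.
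\end{proof}

\begin{lemma}
\label{NoF2}
Types $4$, $6$, $7$, $8$, $12$, $14$, $17$, $22$, $32$, $35$, $38$ do not exist over $\F_2$.
\end{lemma}

\begin{proof}
A surface of type $w$ over $\F_2$ has type $w^k$ over $\F_{2^k}$. Types $4$, $12$, $32$ become type $1$ over $\F_8$. Over $\F_4$, type $6$ becomes type $1$, types $8$, $14$, $22$ become type $3$, and types $17$, $35$ become type $10$. This is read off from the characteristic polynomials; for type $35$ note that $w^2$ fixes a line $\eps_i+\eps_j$, and so is conjugate into $W_6$. Lemma \ref{NoSmall} excludes all these cases.

A surface of type $7$ or $38$ gives a period $\varphi$, in a singular group, of a permutation $g$ of shape $(1,2,3)$ or $(1;3)$ respectively. The three elements $d_j=\varphi(\eps_{1j}-\eps_{11})$ are distinct and lie in $G(1)$. For $q=2$ this forces $G=G_-$. So $\Fr=-2$, and $\{d_1,d_2,d_3\}$ is the whole $3$-torsion subgroup of $G$.

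For type $7$ there is a root $\alpha$ with $g\alpha=-\alpha$. Then $-2\varphi(\alpha)=-\varphi(\alpha)$, so $\varphi(\alpha)=0$, a contradiction.

For type $38$ number the entries of the last two rows so that $g$ permutes the sums $\eps_{2j}+\eps_{3j}$ cyclically, and put $x=\varphi(\eps_{11}+\eps_{21}+\eps_{31})$. Then
$$
\varphi(\eps_{1i}+\eps_{2j}+\eps_{3j})=d_i+\Fr^{j-1}x.
$$
The three roots with $i=j$ have sum zero, so $0=\sum d_i+(1-2+4)x=3x$. Hence $x=-d_i$ for some $i$, and $\varphi$ vanishes on a root, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DP2}]
Since $w$ and $-w$ exist over the same fields, it suffices to treat the first column of Table \ref{table1}. Lemmas \ref{NoSmall} and \ref{NoF2} exclude all $q<q_0$. Existence for $q\geqslant q_0$ is proved as follows.
\begin{itemize}
\item Types $4$, $7$, $11$, $12$, $16$, $20$, $26$, $30$, $38$: Lemma \ref{Nine}.
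\item Types $32$, $48$: Lemma \ref{Type32}.
\item Types $1$, $2$, $3$: Lemma \ref{Type123}.
\item Types $6$, $10$, $35$: Lemma \ref{Type6}.
\item Types $15$, $23$, $24$, $36$, $39$, $52$: Lemma \ref{Octuples}.
\item Types $46$, $47$: Lemma \ref{Type46}.
\item Types $8$, $14$, $17$, $22$, $29$: Lemma \ref{Conic}.\qedhere
\end{itemize}
\end{proof}

\section{Del Pezzo surfaces of degree $3$}
\label{deg3}

In this section we prove Theorem \ref{DP3}. By Lemma \ref{Blowup} and Theorem \ref{DP2}, each type $c_i$ in Table \ref{table1} exists for $q\geqslant q_0$. So only small fields need attention.

\begin{lemma}
\label{Count}
Types $c_6$, $c_{16}$, $c_{17}$, $c_{21}$ exist for all $q$. Types $c_2$ and $c_3$ exist exactly for $q\geqslant4$. Type $c_1$ exists exactly for $q=4$ and $q\geqslant7$.
\end{lemma}

\begin{proof}
These types are represented by the elements $w\in W_5$ in the table below. Let $Z$ be a surface of degree $4$ and type $w$. Let $A$ be the number of lines fixed by $w$, let $B$ be the number of meeting pairs of fixed lines, and let $B'$ be the number of meeting pairs of lines swapped by $w$. No three lines are concurrent, so by \eqref{Weil} the number of $\F_q$-points of $Z$ on no line is
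$$
P=q^2+aq+1-A(q+1)+B-B'.
$$
The description of the lines by sign vectors gives the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Type & $w$ & Trace $a$ & $A$ & $B$ & $B'$ & $P$\\
\hline
$c_1$ & $\mathrm{id}$ & $6$ & $16$ & $40$ & $0$ & $(q-5)^2$\\
$c_2$ & $\iota_{ab}$ & $2$ & $0$ & $0$ & $0$ & $(q+1)^2$\\
$c_3$ & $\iota_{abcd}$ & $-2$ & $0$ & $0$ & $8$ & $q^2-2q-7$\\
\hline
$c_6$ & $(abc)$ & $3$ & $4$ & $4$ & $0$ & $q^2-q+1$\\
$c_{16}$ & $(ab)$ & $4$ & $8$ & $12$ & $0$ & $q^2-4q+5$\\
$c_{17}$ & $(ab)\iota_{cd}$ & $0$ & $0$ & $0$ & $4$ & $q^2-3$\\
$c_{21}$ & $(abc)(de)$ & $1$ & $2$ & $0$ & $0$ & $q^2-q-1$\\
\hline
\end{tabular}
\end{center}
By Corollary \ref{Quartic}, $Z$ exists exactly for $q\geqslant4$ in the first three rows, and for all $q$ in the others. In these ranges $P>0$, except for $c_1$ with $q=5$. Apply Lemma \ref{Blowup}.
\end{proof}

\begin{lemma}
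\label{CubicF2}
Over $\F_2$, type $c_{11}$ exists and types $c_9$, $c_{10}$ do not.
\end{lemma}

\begin{proof}
The elliptic curve $y^2+y=x^3+x+1$ has one point over $\F_2$. Its Frobenius eigenvalues are therefore $1\pm\sqrt{-1}$, and it has $13$ points over $\F_8$. A nonzero $u\in G(3)$ has order $13$, and $u+\Fr u+\Fr^2u\in G(1)=0$. So the array of shape $(3,3,3)$ in the proof of Lemma \ref{Type32} is admissible, and Proposition \ref{Period}(1) gives type $c_{11}$.

Type $c_9$ is represented by the permutation $(135)(246)$ of the $E_i$. Type $c_{10}$ is represented by the product of $(123456)$ and the reflection in $2H-\sum E_i$, which fixes the lines $\ell_{ij}=H-E_i-E_j$. By \eqref{Weil}, such surfaces over $\F_2$ have $7$ and $3$ points respectively. If an $\F_2$-point lies on a line, it lies on the whole orbit of that line, so the orbit consists of at most three pairwise meeting lines. For $c_9$ the only such orbits are the three triples containing $\ell_{12}$, $\ell_{14}$ and $\ell_{16}$. For $c_{10}$ the only one is $\{\ell_{14},\ell_{25},\ell_{36}\}$. Each triple has at most one common point, so in both cases some $\F_2$-point lies on no line. Blowing it up gives type $12$ or $38$, contrary to Lemma \ref{NoF2}.
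\end{proof}

\begin{proof}[Proof of Theorem \ref{DP3}]
The $25$ types are covered as follows.
\begin{itemize}
\item Types $c_7$, $c_8$, $c_{12}$--$c_{15}$, $c_{20}$, $c_{22}$--$c_{25}$ have $q_0=2$.
\item Types $c_1$, $c_2$, $c_3$, $c_6$, $c_{16}$, $c_{17}$, $c_{21}$ are settled by Lemma \ref{Count}.
\item Types $c_{18}$, $c_{19}$ are settled by Lemma \ref{Conic}.
\item Types $c_9$, $c_{10}$, $c_{11}$ have $q_0=3$, and Lemma \ref{CubicF2} treats $q=2$.
\item Types $c_4$, $c_5$ have $q_0=3$. They are represented by $(ab)(cd)\iota_{ac}$ and $(ab)(cd)\iota_{ae}$, so Lemma \ref{Blowup} and Corollary \ref{Quartic} exclude $q=2$.\qedhere
\end{itemize}
\end{proof}

\section{Del Pezzo surfaces of degree $4$}
\label{deg4}

In this section it only remains to name the classes that appear in Corollary \ref{Quartic}.

\begin{proof}[Proof of Theorem \ref{DP4}]
The group of all signed permutations of five coordinates is $W_5\times\{\pm1\}$. So a conjugacy class of $W_5$ is determined by the lengths and signs of its cycles, and the number of negative cycles is even. The classes with $\overline{w}=\mathrm{id}$ are therefore $\mathrm{id}$, $\iota_{ab}$, $\iota_{abcd}$. Those with $\overline{w}=(ab)(cd)$ are $(ab)(cd)$, $(ab)(cd)\iota_{ac}$, $(ab)(cd)\iota_{ae}$. Now apply Corollary \ref{Quartic}.
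\end{proof}

\section{Open questions}
\label{open}

The classification in degree $1$ was completed by Karras \cite{Kar1}, \cite{Kar2}, with computer calculations over the small fields. The subsystems $\rA_8$ and $\rA_2^4$ give coordinates on $\rE_8$ similar to those of Section~\ref{cubic}. We do not know whether explicit periods in these coordinates can replace the calculations. Nonexistence looks harder, since Proposition \ref{Period}(2) depends on a line defined over $\F_q$, and for many types of degree $1$ neither $w$ nor $-w$ fixes a line.

\end{document}
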